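\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\textnormal{(\textsc{#1})}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Duality and Axiomatic Characterization of\\ Minimal Supersolutions of BSDEs}
\author{Claude}
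\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimal supersolution of a BSDE with a positive convex generator has a dual representation between any two stopping times, for every terminal condition with integrable negative part. Neither monotonicity nor finiteness is assumed, and positivity can be replaced by the existence of one dual pair with finite penalty. We then identify the operators which arise in this way. A local, monotone, time-consistent operator above the conditional expectation, either cash-subadditive or convex and finite on constants, is a minimal supersolution operator if and only if it is insensitive to small sets of times. Under a quadratic upper bound, convex operators are given by true solutions.

\medskip\noindent\textbf{Keywords:} Supersolutions of BSDEs; Convex Duality; Nonlinear Evaluations; Dynamic Risk Measures.
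\end{abstract}

\section{Introduction}

The Backward Stochastic Differential Equations (BSDEs) of Pardoux and Peng \cite{PP} are a basic model for nonlinear prices and time-consistent risk measures, see \cite{EPQ,ER}. Beyond quadratic growth they may have no solution \cite{DHB}, and the minimal supersolution takes its place. For positive lower semicontinuous generators, its existence was shown by Drapeau, Heyne and Kupper \cite{DHK} under convexity and monotonicity assumptions, and by Heyne, Kupper and Mainberger \cite{HKM} under a normalization. This paper is about the dual description of the resulting operator and about its converse.

Our starting point is the work of Drapeau, Kupper, Rosazza Gianin and Tangpi \cite{DKRT}. For a positive convex generator and a bounded terminal condition, they write the minimal supersolution as a supremum of penalized discounted expectations. Their main theorem extends this formula to terminal conditions in the Hardy space $\mathcal H^1$. It holds at time zero, for generators which decrease in the value variable and whose operator is proper. Later work treats gamma constraints \cite{HKMT} and star-shaped generators with bounded terminal conditions \cite{LRZ}. For solutions, dual formulas with unbounded data are known under growth conditions on the generator and higher moments of the data, see for instance \cite{FLRZa,ZLHF}.

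Theorem \ref{thm:dual} gives the representation on the whole domain of the operator. The terminal condition only needs an integrable negative part, the initial and terminal times are arbitrary stopping times, and the generator need not be monotone. The two sides also agree where they are infinite. Corollary \ref{cor:signed} then removes positivity. The proof does not use the $\mathcal H^1$--$L^\infty$ duality. We approximate the generator by bounded ones, which are no longer convex but for which integrable data cause no difficulty. The same approximation gives existence of the minimal supersolution for every positive lower semicontinuous generator.

Our second question is which operators have such a representation. The converse in \cite[Section 4]{DKRT} assumes that the operator is already given by a dual formula with an integral penalty. Results which start from axioms are of two kinds. The first kind bounds the increments of the operator by a BSDE. It goes back to Coquet, Hu, M\'emin and Peng \cite{CHMP} and Peng \cite{Peng05}; see \cite{HMPY,ZL,Zheng} for extensions and related conditions, and Ferrari, Laeven, Rosazza Gianin and Zullino \cite{FLRZb} for a recent version in terms of acceptance sets. The second kind, due to Delbaen, Peng and Rosazza Gianin \cite{DPR}, is the closest to ours. It needs no upper bound, but the operator must be convex, cash-additive and normalized, and lie above the conditional expectation. Without cash-additivity, time-consistency is characterized in \cite{FLRZc} by an infimal cocycle property, which does not provide a generator. Bensaid, Dumitrescu, Matoussi and Sabbagh \cite{BDMS} list the correspondence with quadratic BSDEs as open for risk measures which are not normalized or not cash-additive.

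We show that the result of \cite{DPR} does not extend as it stands to cash-subadditive operators, and we find the missing condition. The operator must change little when it is replaced by the linear expectation on a small set of times. This is necessary and sufficient for convex operators which are finite on constants, and for cash-subadditive operators, convex or not (Proposition \ref{prop:nec} and Theorem \ref{thm:converse}). It holds automatically if the operator is continuous from below and the cost of carrying cash grows at most linearly (Theorem \ref{thm:lin}). As a consequence we answer the question of \cite{BDMS} for convex operators above the conditional expectation. We keep this lower bound, the counterpart of positivity, in all converse results. They therefore do not contain those of \cite{CHMP,Peng05}.

Several tools are borrowed. The truncation of the conjugate and the stopping of densities come from \cite{DPR,DKRT}. Our approximation theorem follows the idea of Peng's monotonic limit theorem \cite{Peng99}. In the converse, we describe a family of processes by a closed random set, in the spirit of \cite{HU,CS}. The main new step is to track a given supersolution by pasting finitely many supermartingales of the abstract operator.

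Section \ref{sec:setting} contains the setting and the approximation theorem, whose proof is in the appendix. Section \ref{sec:dual} proves the dual representation, and Section \ref{sec:converse} the converse results.

\section{Minimal Supersolutions on Stochastic Intervals}\label{sec:setting}

Let $(\F_t)_{t\in[0,T]}$ be the augmented filtration of a $d$-dimensional Brownian motion $W$ on $(\Omega,\F_T,P)$. The letters $\rho,\sigma,\tau,\theta$ denote stopping times with values in $[0,T]$, and $E_\sigma:=E[\,\cdot\,|\F_\sigma]$. In this filtration all stopping times are predictable, so c\`adl\`ag adapted processes are predictable and locally bounded. We write $\mu$ for $P\otimes dt$ on the predictable $\sigma$-field, and ``a.e.'' refers to $\mu$. Processes measurable for its completion are replaced by predictable versions. Let $L^p_\tau:=L^p(\F_\tau)$ and
\[
\cX_\tau:=\{X:\Omega\to(-\infty,+\infty]\ :\ X\text{ is $\F_\tau$-measurable and }X^-\in L^1\}.
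\]
For $\sigma\le\tau$ and $B\in\F_\sigma$ we put $\tau^B:=\tau1_B+\sigma1_{B^c}$.

A \emph{supermartingale on $[\sigma,\tau]$} is a c\`adl\`ag adapted process $Y$ on this interval such that $Y_\rho\in L^1$ and $Y_\rho\ge E_\rho[Y_{\rho'}]$ whenever $\sigma\le\rho\le\rho'\le\tau$. Then $Y^-$ is of class (D). A predictable process $S$ of finite variation is \emph{singular} if $|dS|$ is carried by a predictable $\mu$-null set. The Doob--Meyer and Lebesgue decompositions give
\[
dY=Z^Y\,dW-a^Y\,dt-dS^Y,
\]
where $Z^Y$ and $a^Y\ge0$ are a.e.\ unique and $S^Y$ is increasing and singular.

For predictable $(\beta,q)$ with values in $\R\times\R^d$ and $\int_0^T(|\beta|+|q|^2)\,du<\infty$, set
\[
D^\beta_{s,t}:=e^{-\int_s^t\beta\,du},\qquad M^q_t:=e^{\int_0^tq\,dW-\frac12\int_0^t|q|^2du},\qquad \Gamma^{\beta,q}_{s,t}:=D^\beta_{s,t}M^q_t/M^q_s .
\]
If $dY=Z\,dW-dA$ with $A$ of finite variation and $\Gamma=\Gamma^{\beta,q}_{\sigma,\cdot}$, then
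\begin{equation}\label{eq:product}
d(\Gamma Y)=\Gamma(Z+Yq)\,dW+\Gamma\big((-\beta Y+qZ)\,dt-dA\big).
\end{equation}

A \emph{generator} is a function $g:\Omega\times[0,T]\times\R\times\R^d\to(-\infty,+\infty]$ which is measurable for the product of the predictable and Borel $\sigma$-fields and lower semicontinuous in $(y,z)$. Its conjugate is
\[
g^*(\beta,q):=\sup_{y,z}\{-\beta y+qz-g(y,z)\}.
\]
We use the following conditions.
\begin{itemize}
\item[] \cond{Pos}\quad $g\ge0$.
\item[] \cond{Conv}\quad $g$ is convex in $(y,z)$.
\item[] \cond{Dec}\quad $g$ is nonincreasing in $y$.
\end{itemize}
A \emph{supersolution on $[\sigma,\tau]$} is a c\`adl\`ag adapted process with $dY=Z\,dW-g(Y,Z)\,dt-dK$ on this interval, where $K$ is increasing and $\int_\sigma^\tau(|Z|^2+|g(Y,Z)|)\,du<\infty$. Under \cond{Pos} we call it \emph{admissible} if it is a supermartingale. Thus the admissible supersolutions are the supermartingales with
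\[
a^Y\ge g(Y,Z^Y)\quad\text{a.e.\ on }(\sigma,\tau].
\]
On $[0,T]$, and when $Y_T^-\in L^1$, this is the admissibility of \cite{DHK,DKRT}, which asks that $\int Z\,dW$ be a supermartingale. Indeed, their condition makes $\int g\,du+K$ integrable, while ours bounds $\int Z\,dW$ from below by a martingale.

For $X\in\cX_\tau$, let $\mathcal A_{\sigma,\tau}(X)$ be the set of pairs $(B,Y)$ such that $B\in\F_\sigma$, $Y$ is an admissible supersolution on $[\sigma,\tau^B]$, and $Y_\tau\ge X$ on $B$. We define
\begin{equation}\label{eq:defE}
\cE^g_{\sigma,\tau}(X):=\essinf\{Y_\sigma1_B+\infty1_{B^c}:(B,Y)\in\mathcal A_{\sigma,\tau}(X)\}.
\end{equation}
The event $B$ allows the value to be finite on a part of $\Omega$ only.

A generator $h$ is \emph{regular} if it is positive, bounded and uniformly Lipschitz in $(y,z)$. Every positive generator is the increasing limit of regular ones, for instance of
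\[
h^n(y,z):=n\wedge\inf_{y',z'}\{g(y',z')+n|y-y'|+n|z-z'|\}.
\]

\begin{lemma}\label{lem:regular}
Let $h$ be regular and $X\in L^1_\tau$. The BSDE $dY=Z\,dW-h(Y,Z)\,dt$, $Y_\tau=X$, has a unique solution on $[0,\tau]$ for which $Y-E_\cdot[X]$ is bounded. Writing $\cY^h_{\sigma,\tau}(X):=Y_\sigma$, we have
\begin{equation}\label{eq:bound}
0\le\cY^h_{\sigma,\tau}(X)-E_\sigma[X]\le\|h\|_\infty T\,1_{\{\sigma<\tau\}} .
\end{equation}
Moreover, $\cY^h_{\sigma,\tau}(X)\le\cE^g_{\sigma,\tau}(X')$ for every generator $g\ge h$ and every $X'\in\cX_\tau$ with $X'\ge X$.
\end{lemma}

\begin{theorem}\label{thm:approx}
Let $g$ satisfy \cond{Pos}, let $h^n\uparrow g$ be regular, and let $X_n\in L^1_\tau$ increase to $X$. Then
\[
\cY^{h^n}_{\sigma,\tau}(X_n)\uparrow\cE^g_{\sigma,\tau}(X)\quad\text{for all }\sigma\le\tau.
\]
If $B\in\F_\sigma$ and $1_B\cE^g_{\sigma,\tau}(X)\in L^1$, there is $(B,Y)\in\mathcal A_{\sigma,\tau}(X)$ such that $Y_\rho=\cE^g_{\rho,\tau}(X)$ on $B$ whenever $\sigma\le\rho\le\tau$.
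\end{theorem}

Both results are proved in Appendix \ref{app}. In particular, if $\cE^g_{0,T}(X)<\infty$, the minimal supersolution exists and equals $\cE^g_{\cdot,T}(X)$. So \eqref{eq:defE} extends the operator of \cite{DKRT}.

\section{Dual Representation}\label{sec:dual}

\subsection{The Positive Case}

We use the dual variables of \cite{DKRT}. Let $\mathcal D$ be the set of predictable $\beta$ with $\int_0^T\beta^-du\in L^\infty$ and $\int_0^T\beta^+du<\infty$. Let $\mathcal Q$ be the set of $q$ for which the process $M^q$ is bounded, and put $dQ^q:=M^q_T\,dP$. For $(\beta,q)\in\mathcal D\times\mathcal Q$ and $X\in\cX_\tau$, define
\[
J_{\sigma,\tau}(X;\beta,q):=E_{Q^q}\Big[D^\beta_{\sigma,\tau}X-\int_\sigma^\tau D^\beta_{\sigma,u}\,g^*_u(\beta_u,q_u)\,du\ \Big|\ \F_\sigma\Big].
\]
By convention, the value is $-\infty$ where the conditional expectation of $\int_\sigma^\tau D^\beta_{\sigma,u}g^*_u(\beta_u,q_u)^+du$ is infinite. No convention is needed on the subset
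\[
\mathcal C:=\{(\beta,q)\in\mathcal D\times\mathcal Q:\ \beta,\ q\text{ and }g^*(\beta,q)^+\text{ are bounded}\}.
\]

\begin{theorem}\label{thm:dual}
Let $g$ satisfy \cond{Conv} and \cond{Pos}. For all $\sigma\le\tau$ and all $X\in\cX_\tau$,
\begin{equation}\label{eq:dual}
\cE^g_{\sigma,\tau}(X)=\esssup_{(\beta,q)\in\mathcal D\times\mathcal Q}J_{\sigma,\tau}(X;\beta,q)=\esssup_{(\beta,q)\in\mathcal C}J_{\sigma,\tau}(X;\beta,q).
\end{equation}
If $g$ also satisfies \cond{Dec}, both suprema can be restricted to $\beta\ge0$.
\end{theorem}

The main theorem of \cite[Section 3.2]{DKRT} is the case where $\sigma=0$, $\tau=T$, $X\in\mathcal H^1$, \cond{Dec} holds and $\cE^g_{0,T}$ is proper.

\begin{proof}
\emph{First inequality.} Let $(B,Y)\in\mathcal A_{\sigma,\tau}(X)$, $(\beta,q)\in\mathcal D\times\mathcal Q$ and $\Gamma:=\Gamma^{\beta,q}_{\sigma,\cdot}$. We show that $Y_\sigma\ge J_{\sigma,\tau}(X;\beta,q)$ on $B$. By passing to $\F_\sigma$-measurable subsets, we may assume that $1/M^q_\sigma$ and $E_\sigma[\int_\sigma^\tau\Gamma g^*(\beta,q)^+du]$ are bounded on $B$. Then $\Gamma$ is bounded on $B$.

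Put $c:=g^*(\beta,q)\vee(-k)$ for $k\in\mathbb N$. We have $-\beta Y+qZ^Y-c\le g(Y,Z^Y)\le a^Y$. By \eqref{eq:product}, $1_B(\Gamma Y-\int_\sigma^\cdot\Gamma c\,du)$ is a local supermartingale. Its initial value is integrable and its negative part is of class (D), so it is a supermartingale. Hence
\[
Y_\sigma\ge E_\sigma\Big[\Gamma_\tau X-\int_\sigma^\tau\Gamma c\,du\Big]\quad\text{on }B.
\]
The claim follows by monotone convergence as $k\to\infty$.

\step{Second inequality.} The random set
\[
\Theta^n:=\{(\beta,q,c):|\beta|,|q|,|c|\le n,\ g^*(\beta,q)\le c\}
\]
is measurable and compact, and it contains $0$ by \cond{Pos}. Put
\[
g^n(y,z):=\max_{(\beta,q,c)\in\Theta^n}\{-\beta y+qz-c\},\qquad h^n:=g^n\wedge n.
\]
The generators $h^n$ are regular. They increase to $g$, because $g$ is the supremum of its affine minorants. Under \cond{Dec} this remains true if we add the constraint $\beta\ge0$ to $\Theta^n$: either $g_t(\omega,\cdot)\equiv+\infty$, or all its affine minorants have $\beta\ge0$.

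Fix $n$, and let $(Y,Z)$ be the solution from Lemma \ref{lem:regular} with data $(h^n,X\wedge n)$. By measurable selection \cite[Theorem 14.37]{RW}, there is a predictable $(\beta,q,c)\in\Theta^n$ which vanishes outside $(\sigma,\tau]$ and satisfies
\[
-\beta Y+qZ-c=g^n(Y,Z)\ge h^n(Y,Z)\quad\text{a.e.\ on }(\sigma,\tau].
\]
With $\Gamma:=\Gamma^{\beta,q}_{\sigma,\cdot}$, formula \eqref{eq:product} shows that $\Gamma Y-\int_\sigma^\cdot\Gamma c\,du$ is a local submartingale. For $k\ge2$, it is of class (D) up to $\theta_k:=\inf\{t:M^q_t\ge k\}\wedge\tau$.

Since $g^*(\beta,q)\le c$ and $g^*(0,0)\le0$, the pair $(\beta^k,q^k):=(\beta,q)1_{[0,\theta_k]}$ belongs to $\mathcal C$. These two inequalities and \eqref{eq:bound} at time $\theta_k$ give
\[
Y_\sigma\le E_\sigma\Big[\Gamma_{\theta_k}Y_{\theta_k}-\int_\sigma^{\theta_k}\Gamma c\,du\Big]
\le J_{\sigma,\tau}(X;\beta^k,q^k)+nT\,E_\sigma\Big[1_{\{\theta_k<\tau\}}\sup_t\Gamma_t\Big].
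\]
As $\beta$ and $q$ are bounded, $\sup_t\Gamma_t$ is integrable, and the last term tends to zero as $k\to\infty$. Thus $\cY^{h^n}_{\sigma,\tau}(X\wedge n)$ is at most the last member of \eqref{eq:dual}. Theorem \ref{thm:approx} concludes the proof.
\end{proof}

\begin{example}
The generator $g(y,z)=y^2+\frac14|z|^4$ is not monotone, and $g^*(\beta,q)=\frac14\beta^2+\frac34|q|^{4/3}$. For a constant $x>0$, the equations in Theorem \ref{thm:approx} reduce to ordinary differential equations. They give $\cE^g_{t,T}(x)=x/(1-x(T-t))$ if $x(T-t)<1$, and $+\infty$ otherwise. Formula \eqref{eq:dual} holds on both sides of the explosion time.
\end{example}

\subsection{The Extension to Signed Generators}

An affine lower bound in $z$ can be removed by a change of measure, as in \cite{DHK,HKM}. Since Theorem \ref{thm:dual} does not need \cond{Dec}, we can use a general affine change of variables instead.

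Let $g$ satisfy \cond{Conv} only. Call a predictable pair $(\beta,q)$ \emph{feasible} if
\[
\int_0^T(|\beta|+|q|^2)\,du<\infty\quad\text{and}\quad E\Big[\int_0^T\Gamma^{\beta,q}_{0,u}\,g^*_u(\beta_u,q_u)^+du\Big]<\infty .
\]
Suppose that a feasible pair $(\beta^0,q^0)$ exists, and put $\Gamma^0:=\Gamma^{\beta^0,q^0}_{0,\cdot}$. The process $M^{q^0}$ may be a strict local martingale. Call a supersolution $Y$ admissible if $\Gamma^0_\sigma Y_\sigma\in L^1$ and $\Gamma^0Y^-$ is of class (D), and define $\cE^g$ by \eqref{eq:defE}. For $g\ge0$ and $(\beta^0,q^0)=0$ this is the previous definition.

\begin{corollary}\label{cor:signed}
Whenever $\sigma\le\tau$ and $\Gamma^0_\tau X\in\cX_\tau$,
\[
\cE^g_{\sigma,\tau}(X)=\esssup_{(\beta,q)}E_\sigma\Big[\Gamma^{\beta,q}_{\sigma,\tau}X-\int_\sigma^\tau\Gamma^{\beta,q}_{\sigma,u}\,g^*_u(\beta_u,q_u)\,du\Big],
\]
where $(\beta,q)$ runs through the feasible pairs for which $\Gamma^{\beta,q}_{0,\cdot}/\Gamma^0$ is bounded.
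\end{corollary}

\begin{proof}
For such a pair and admissible $Y$, the process $\Gamma^{\beta,q}_{0,\cdot}Y^-$ is of class (D). So the inequality ``$\ge$'' follows as in Theorem \ref{thm:dual}.

Put $c^0:=g^*(\beta^0,q^0)^+$ and $L:=\int_0^\cdot\Gamma^0c^0du$. Define
\[
(\hat y,\hat z):=\big(\Gamma^0y-L,\ \Gamma^0(z+yq^0)\big),\qquad
\hat g(\hat y,\hat z):=\Gamma^0\big(g(y,z)+\beta^0y-q^0z+c^0\big).
\]
Then $\hat g$ satisfies \cond{Conv} and \cond{Pos}. By \eqref{eq:product}, $Y\mapsto\Gamma^0Y-L$ maps the admissible supersolutions for $g$ onto those for $\hat g$. With $\hat X:=\Gamma^0_\tau X-L_\tau$, we get
\[
\cE^{\hat g}_{\sigma,\tau}(\hat X)=\Gamma^0_\sigma\cE^g_{\sigma,\tau}(X)-L_\sigma .
\]
Let $(\hat\beta,\hat q)$ belong to the set $\mathcal C$ of $\hat g$. Put $\hat\Gamma:=\Gamma^{\hat\beta,\hat q}_{\sigma,\cdot}$, $\beta:=\beta^0+\hat\beta-\hat qq^0$ and $q:=q^0+\hat q$. Direct computation gives
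\[
\Gamma^{\beta,q}_{0,\cdot}=\Gamma^0\,\Gamma^{\hat\beta,\hat q}_{0,\cdot},\qquad
\hat g^*(\hat\beta,\hat q)=\hat\beta L+\Gamma^0\big(g^*(\beta,q)-c^0\big).
\]
Hence $(\beta,q)$ is one of the pairs in the statement. Integrating $\hat\Gamma L$ by parts, we find
\[
\hat\Gamma_\tau\hat X-\int_\sigma^\tau\hat\Gamma\,\hat g^*(\hat\beta,\hat q)\,du
=\Gamma^0_\sigma\Big(\Gamma^{\beta,q}_{\sigma,\tau}X-\int_\sigma^\tau\Gamma^{\beta,q}_{\sigma,u}\,g^*(\beta,q)\,du\Big)-L_\sigma-\int_\sigma^\tau L\hat\Gamma\hat q\,dW.
\]
The last integral has zero conditional mean, because $L_T\in L^1$ and $M^{\hat q}_\sigma\hat\Gamma\hat q$ is bounded. Theorem \ref{thm:dual} for $\hat g$ now gives ``$\le$''.
\end{proof}

\section{Time-Consistent Risk Measures and BSDEs}\label{sec:converse}

In this section, either $\cV_\tau=\cX_\tau$ for all $\tau$, or $\cV_\tau=L^\infty_\tau$ for all $\tau$. An \emph{evaluation on $\cV$} is a family of maps $\phi_{\sigma,\tau}:\cV_\tau\to\cV_\sigma$, $\sigma\le\tau$, with the following properties.
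\begin{itemize}
\item[] \cond{Mon}\quad $\phi_{\sigma,\tau}(X)\ge\phi_{\sigma,\tau}(X')\ge E_\sigma[X']$ whenever $X\ge X'$.
\item[] \cond{Tc}\quad $\phi_{\tau,\tau}$ is the identity, and $\phi_{\rho,\sigma}\circ\phi_{\sigma,\tau}=\phi_{\rho,\tau}$.
\item[] \cond{Loc}\quad If $(\sigma,\tau,X)=(\sigma',\tau',X')$ on $B\in\F_\sigma\cap\F_{\sigma'}$, then $\phi_{\sigma,\tau}(X)=\phi_{\sigma',\tau'}(X')$ on $B$.
\end{itemize}
The associated risk measure is $X\mapsto\phi_{\sigma,\tau}(-X)$. We call $\phi$ \emph{convex} if $\phi_{\sigma,\tau}$ satisfies the convexity inequality with $\F_\sigma$-measurable weights, where $0\cdot\infty=0$. We call it \emph{cash-subadditive} if $\phi_{\sigma,\tau}(X+s)\le\phi_{\sigma,\tau}(X)+s$ for $0\le s\in L^\infty_\sigma$. It is \emph{continuous from below} if $X_n\uparrow X$ in $\cV_\tau$ implies $\phi_{\sigma,\tau}(X_n)\uparrow\phi_{\sigma,\tau}(X)$.

A \emph{schedule} $\pi$ of $[\sigma,\tau]$ is a finite chain of stopping times $\sigma\le\sigma_1\le\tau_1\le\dots\le\sigma_p\le\tau_p\le\tau$. We set $\tau_0:=\sigma$ and $\sigma_{p+1}:=\tau$. Its \emph{gap} is $G^\pi:=\bigcup_{i=0}^p(\tau_i,\sigma_{i+1}]$, and $|\pi|:=\mu(G^\pi)$. The operator
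\[
\phi^\pi:=E_{\tau_0}\circ\phi_{\sigma_1,\tau_1}\circ E_{\tau_1}\circ\dots\circ\phi_{\sigma_p,\tau_p}\circ E_{\tau_p}
\]
uses the linear expectation on the gap and $\phi$ elsewhere. Our key condition is the following.
\begin{itemize}
\item[] \cond{Gap}\quad If $X\in\cV_\tau$ and $\pi_n$ are schedules of $[\sigma,\tau]$ with $|\pi_n|\to0$, then $\phi^{\pi_n}(X)\to\phi_{\sigma,\tau}(X)$ in probability, as random variables with values in $(-\infty,+\infty]$.
\end{itemize}

\begin{proposition}\label{prop:nec}
If $g$ satisfies \cond{Pos}, then $\cE^g$ is an evaluation on $\cX$ which is continuous from below and satisfies \cond{Gap}. It is convex under \cond{Conv} and cash-subadditive under \cond{Dec}.
\end{proposition}

\begin{proof}
Properties \cond{Mon} and \cond{Loc} follow from \eqref{eq:defE}. Under \cond{Dec}, adding $0\le s\in L^\infty_\sigma$ preserves admissible supersolutions, which gives cash-subadditivity. Convexity follows from Theorem \ref{thm:dual}, and continuity from below from Theorem \ref{thm:approx}.

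Let $h^k\uparrow g$ be regular. Uniqueness in Lemma \ref{lem:regular} gives
\[
\cY^{h^k}_{\rho,\tau}(X\wedge k)=\cY^{h^k}_{\rho,\sigma}\big(\cY^{h^k}_{\sigma,\tau}(X\wedge k)\big),
\]
and Theorem \ref{thm:approx} yields \cond{Tc}. Next, put $h^{k,\pi}:=h^k1_{(G^\pi)^c}$. Applying Lemma \ref{lem:regular} interval by interval, we get
\[
\cY^{h^{k,\pi}}_{\sigma,\tau}(X\wedge k)\le(\cE^g)^\pi(X)\le\cE^g_{\sigma,\tau}(X).
\]
After subtraction of $E_\cdot[X\wedge k]$, the equations for $h^k$ and $h^{k,\pi}$ are Lipschitz BSDEs with zero terminal value. Their generators differ by at most $\|h^k\|_\infty1_{G^\pi}$. By the standard $L^2$ estimate \cite{EPQ}, the left member tends in probability to $\cY^{h^k}_{\sigma,\tau}(X\wedge k)$ as $|\pi|\to0$. Letting $k\to\infty$ proves \cond{Gap}.
\end{proof}

\begin{example}
Fix $t_0\in(0,T)$ and define
\[
\phi_{\sigma,\tau}(X):=E_\sigma\big[X+1_{\{\sigma<t_0\le\tau\}}(E_{t_0}[X])^-\big].
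\]
This evaluation replaces the current value by its positive part at time $t_0$. It is convex, cash-subadditive and continuous from below, and $\phi_{\sigma,\tau}(0)=0$. We have $\phi_{0,T}(-1)=0$, whereas $\phi^\pi(-1)=-1$ if $G^\pi=(t_0-\eps,t_0]$. So \cond{Gap} fails, and $\phi$ is not of the form $\cE^g$ for any positive $g$.
\end{example}

\subsection{Construction of the Generator}

A \emph{$\phi$-supermartingale on $[\sigma,\tau]$} is a supermartingale $U$ on this interval such that $U_\rho\in\cV_\rho$ and $\phi_{\rho,\rho'}(U_{\rho'})\le U_\rho$ whenever $\sigma\le\rho\le\rho'\le\tau$. By \cond{Loc} and \cond{Tc}, $\phi_{\rho,\rho'}(X)=X$ on $\{\rho=\rho'\}$. It follows from this and \cond{Loc} that $U1_{\{\sigma'<\tau'\}}$ is a $\phi$-supermartingale on $[\sigma',\tau']$ whenever $(\sigma',\tau']\subseteq(\sigma,\tau]$. We use such restrictions without further mention.

Applied to the schedules with the single interval $[\rho_n,\tau]$, condition \cond{Gap} gives
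\begin{equation}\label{eq:rc}
E_\rho[\phi_{\rho_n,\tau}(X)]\uparrow\phi_{\rho,\tau}(X)\quad\text{whenever }\tau\ge\rho_n\downarrow\rho\text{ and }X\in\cV_\tau.
\end{equation}
We need two lemmas. The first is a regularization of a familiar kind, compare \cite{Bion}.

\begin{lemma}\label{lem:cadlag}
Let $\phi$ be an evaluation satisfying \eqref{eq:rc}, and let $\phi_{\sigma,\tau}(X)\in L^1$. There is a $\phi$-supermartingale $U$ on $[\sigma,\tau]$ with $U_\rho=\phi_{\rho,\tau}(X)$ whenever $\sigma\le\rho\le\tau$.
\end{lemma}

\begin{proof}
Put $U(\rho):=\phi_{\rho,\tau}(X)$. For $\rho\le\rho'$ in $[\sigma,\tau]$ we have $U(\rho)=\phi_{\rho,\rho'}(U(\rho'))\ge E_\rho[U(\rho')]$. So these variables are integrable. By \cond{Loc}, $t\mapsto U((t\vee\sigma)\wedge\tau)-U(\sigma)$ is a supermartingale. Its mean is right-continuous by \eqref{eq:rc}, so it has a c\`adl\`ag modification. Adding $U(\sigma)$ defines $U$.

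Given $\rho$, let $\rho_n\downarrow\rho$ be its dyadic approximations, capped at $\tau$. By \cond{Loc}, $U_{\rho_n}=U(\rho_n)$. Since $U_{\rho_n}\to U_\rho$ in $L^1$, \eqref{eq:rc} gives $U_\rho=U(\rho)$.
\end{proof}

The second lemma turns a pointwise choice among countably many processes into a schedule.

\begin{lemma}\label{lem:schedule}
Let $\sigma\le\tau$ and $\eps>0$. For $k\ge1$, let $I_k\subseteq(\sigma,\tau]$ be a left-open, right-closed stochastic interval, and let
\[
dR^k=\zeta^k\,dW+b^k\,dt+dS^k
\]
be a semimartingale with $S^k$ singular. Suppose that the sets $I_k\cap\{|\zeta^k|\le\eps,\ b^k\ge-\eps\}$ cover $(\sigma,\tau]$ a.e. Then there are a schedule $\pi$ with $|\pi|\le\eps$ and bounded $\F_{\sigma_i}$-measurable indices $\kappa_i$ such that $(\sigma_i,\tau_i]\subseteq I_{\kappa_i}$ and the increments $\Delta_i:=R^{\kappa_i}_{\tau_i}-R^{\kappa_i}_{\sigma_i}$ satisfy
\begin{equation}\label{eq:schedule}
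P\Big(\min_{j\le p}\sum_{i\le j}\Delta_i<-\eps T-2\sqrt\eps\Big)\le\eps(T+1).
\end{equation}
\end{lemma}

\begin{proof}
Choose finitely many disjoint predictable sets $C_k\subseteq I_k\cap\{|\zeta^k|\le\eps,\ b^k\ge-\eps\}$, $k\le K$, which cover $(\sigma,\tau]$ up to a set of measure $\eps/2$. After removing null sets, we have $\int1_{C_k}|dS^k|=0$. Then
\[
L:=\sum_{k\le K}\int1_{C_k}\,dR^k=\int\zeta\,dW+\int b\,dt,\qquad|\zeta|\le\eps,\quad b\ge-\eps.
\]
By Doob's inequality, $P(\inf_tL_t<-\eps T-\sqrt\eps)\le\eps T$.

Let $V_0=0$ and $dV=dt+\sum_{k\le K}\big((|\zeta^k|^2+|b^k|)\,dt+|dS^k|\big)$. Consider the finite measure
\[
\nu(C):=E\Big[(1+V_T)^{-1}\int_0^T1_C\,dV\Big]
\]
on predictable sets. If $\nu(C^n)\to0$, then $\int_0^T1_{C^n}dV\to0$ in probability. Hence $\mu(C^n)\to0$, and $\int1_{C^n}dR^k\to0$ uniformly in probability for $k\le K$.

The finite unions of rectangles $B\times(s,t]$, $B\in\F_s$, form an algebra which generates the predictable $\sigma$-field on $\Omega\times(0,T]$. We can therefore approximate the $C_k$ in $\nu$-measure by disjoint sets $C_k'$ from this algebra. Then $C_k'\cap I_k$ approximates $C_k$ as well. For a fine enough approximation, the sets $C_k'\cap I_k$ cover $(\sigma,\tau]$ up to measure $\eps$, and
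\[
L':=\sum_{k\le K}\int1_{C_k'\cap I_k}\,dR^k\quad\text{satisfies}\quad P\big(\sup\nolimits_t|L'_t-L_t|>\sqrt\eps\big)\le\eps.
\]

Take a grid $0=u_0<\dots<u_p=T$ such that $C_k'=\bigcup_iB_{i,k}\times(u_{i-1},u_i]$ with $B_{i,k}\in\F_{u_{i-1}}$. On $B_{i,k}$, let $\kappa_i:=k$ and let $\sigma_i,\tau_i$ be the endpoints of $I_k$ projected onto $[u_{i-1},u_i]$. Outside $\bigcup_kB_{i,k}$, let $\sigma_i=\tau_i=u_i$. Now project all these stopping times onto $[\sigma,\tau]$. This keeps their order and does not change the nonempty intervals. Finally, set $\kappa_i:=1$ on $\{\sigma_i=\tau_i\}$, so that $\kappa_i$ is $\F_{\sigma_i}$-measurable. We have $\bigcup_i(\sigma_i,\tau_i]=\bigcup_k(C_k'\cap I_k)$ and $\sum_{i\le j}\Delta_i=L'_{u_j}$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\phi$ be an evaluation on $\cV$ satisfying \cond{Gap}. Assume that
\begin{itemize}
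\item[(a)] $\phi$ is cash-subadditive, or
\item[(b)] $\phi$ is convex and $\phi_{0,T}(m)<\infty$ for all $m\in\R$.
\end{itemize}
Then there is a generator $g$ satisfying \cond{Pos} such that $\phi_{\sigma,\tau}=\cE^g_{\sigma,\tau}$ on $\cV_\tau$ for all $\sigma\le\tau$. It satisfies \cond{Conv} if $\phi$ is convex, and \cond{Dec} if $\phi$ is cash-subadditive.
\end{theorem}

\begin{proof}
\emph{Step 1: The generator.} To a $\phi$-supermartingale $U$ on $[\sigma^U,\tau^U]$ we attach the predictable process $j^U:=(U,Z^U,a^U)$ on $I^U:=(\sigma^U,\tau^U]$. For each rational ball $O\subseteq\R^{d+2}$, the $\mu$-essential union of the sets $I^U\cap\{j^U\in O\}$ is attained by countably many $U$. Let $\mathcal U$ be the countable family obtained from all these balls, and let
\[
\Sigma_t(\omega):=\text{closure of }\{j^U_t(\omega):U\in\mathcal U,\ (\omega,t)\in I^U\}.
\]
By construction,
\begin{equation}\label{eq:jets}
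j^U\in\Sigma\quad\text{a.e.\ on }I^U,\quad\text{for every $\phi$-supermartingale }U.
\end{equation}
Define $g(y,z):=\inf\{a:(y,z,a)\in\Sigma\}$, with $\inf\emptyset=+\infty$. As $\Sigma$ is closed and contained in $\{a\ge0\}$, the infimum is attained when it is finite, and
\[
g(y,z)=\sup_n\ \inf_{U\in\mathcal U:\,(\omega,t)\in I^U}\big\{a^U+n|y-U|+n|z-Z^U|\big\}.
\]
So $g$ is a positive generator.

If $\phi$ is convex and $U,U'\in\mathcal U$, then $(U+U')/2$ is a $\phi$-supermartingale on the intersection of their intervals. By \eqref{eq:jets}, $\Sigma$ is a.e.\ midpoint convex, hence convex. If $\phi$ is cash-subadditive, we apply \eqref{eq:jets} to $U+s$ for rational $s\ge0$ and find that $\Sigma$ is a.e.\ stable under increasing $y$. After a change on a null set, $g$ has the last two properties in the statement.

\step{Step 2: $\cE^g\le\phi$.} Let $X\in\cV_\tau$, $m\in\mathbb N$ and $B:=\{\phi_{\sigma,\tau}(X)\le m\}$. Lemma \ref{lem:cadlag}, applied to $\tau^B$ and $X1_B$, gives a $\phi$-supermartingale $U$ with $U_\sigma=\phi_{\sigma,\tau}(X)$ and $U_\tau=X$ on $B$. By \eqref{eq:jets}, $(B,U)\in\mathcal A_{\sigma,\tau}(X)$. Hence $\cE^g_{\sigma,\tau}(X)\le\phi_{\sigma,\tau}(X)$ on $B$, and we let $m\to\infty$.

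\step{Step 3: A change of scale.} Let $Y$ be an admissible supersolution on $[\sigma,\tau]$ with $|Y|\le m$. In Steps 3 to 5 we prove that
\begin{equation}\label{eq:goal}
\phi_{\sigma,\tau}(Y_\tau)\le Y_\sigma .
\end{equation}
In case (a), put
\[
\Lambda_t(x):=x,\qquad\Phi_t(r):=Y_t+r.
\]
In case (b), fix a $\phi$-supermartingale $\bar U\ge m+2$ on $[0,T]$. One exists by Lemma \ref{lem:cadlag} with $X=m+2$. For $x<\bar U_t$, put
\[
\Lambda_t(x):=-\log(\bar U_t-x),\qquad\Phi_t(r):=e^{-r}Y_t+(1-e^{-r})\bar U_t.
\]
In both cases $\Lambda_t(\Phi_t(r))=\Lambda_t(Y_t)+r$.

Let $\sigma\le\rho\le\rho'\le\tau$. Since $Y$ and $\bar U$ are supermartingales,
\begin{equation}\label{eq:idle}
\Phi_{\rho'}(r)\ge Y_{\rho'}\quad\text{and}\quad E_\rho[\Phi_{\rho'}(r)]\le\Phi_\rho(r)\qquad\text{for }0\le r\in L^\infty_\rho .
\end{equation}
Moreover, $\Phi(r+s)$ equals $\Phi(r)+s$ in case (a), and $e^{-s}\Phi(r)+(1-e^{-s})\bar U$ in case (b). Cash-subadditivity, respectively convexity, therefore gives
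\begin{equation}\label{eq:shift}
\phi_{\rho,\rho'}(\Phi_{\rho'}(r'))\le\Phi_\rho(r)\quad\Longrightarrow\quad\phi_{\rho,\rho'}(\Phi_{\rho'}(r'+s))\le\Phi_\rho(r+s)
\end{equation}
for $r\in L^\infty_\rho$, $r'\in L^\infty_{\rho'}$ and $0\le s\in L^\infty_\rho$.

For a supermartingale $V\le m+1$, It\^o's formula yields
\begin{equation}\label{eq:ito}
d\Lambda(V)=F(V,Z^V)\,dW+H(V,Z^V,a^V)\,dt+dS
\end{equation}
with $S$ singular. In case (a), $F=z$ and $H=-a$. In case (b),
\[
F(y,z)=\frac{z-Z^{\bar U}}{\bar U-y},\qquad H(y,z,a)=\frac{a^{\bar U}-a}{\bar U-y}+\frac{|z-Z^{\bar U}|^2}{2(\bar U-y)^2}.
\]
For fixed $(\omega,t)$, both functions are continuous on $\{y\le m+1\}$, and $H$ decreases in $a$.

\step{Step 4: Covering by $\phi$-supermartingales.} Let $\eps\in(0,1)$. At a.e.\ point of $(\sigma,\tau]$ we have $g(Y,Z^Y)\le a^Y<\infty$, so that $(Y,Z^Y,g(Y,Z^Y))\in\Sigma$. By the properties of $F$ and $H$, there is $U\in\mathcal U$ such that $I^U$ contains this point and, at this point,
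\begin{equation}\label{eq:close}
\begin{gathered}
|U-Y|<\eps,\qquad|F(U,Z^U)-F(Y,Z^Y)|\le\eps,\\
H(U,Z^U,a^U)-H(Y,Z^Y,a^Y)\ge-\eps .
\end{gathered}
\end{equation}
We cut the intervals $I^U$ so that the first inequality holds throughout. For $U\in\mathcal U$ and rational $u\in[0,T)$, let
\[
B:=\{\sigma\vee\sigma^U\le u<\tau\wedge\tau^U,\ |U_u-Y_u|<\eps\}\in\F_u .
\]
Put $\theta:=\inf\{t\ge u:|U_t-Y_t|\ge\eps\}\wedge\tau\wedge\tau^U$ on $B$, and $\theta:=T$ elsewhere. Let $\theta_n<\theta$ be an announcing sequence. Consider the stochastic intervals which equal $(u,u\vee\theta_n]$ on $B$ and are empty elsewhere. On their closures, $|U-Y|<\eps$. As $u$ and $n$ vary, they cover every interior point of $I^U\cap(\sigma,\tau]$ at which $U-Y$ is continuous and $|U-Y|<\eps$.

Enumerate these intervals, for all $U\in\mathcal U$, as $I_k$, and let $U^k$ be the corresponding processes. On the closure of $I_k$ define
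\[
R^k:=\Lambda(U^k)-\Lambda(Y),\qquad\text{so that}\quad U^k=\Phi(R^k).
\]
We have $|R^k|\le\eps$, because $\Lambda_t$ is $1$-Lipschitz on $(-\infty,m+1]$. By \eqref{eq:ito} and \eqref{eq:close}, the intervals $I_k$ and the semimartingales $\int1_{I_k}dR^k$ satisfy the assumptions of Lemma \ref{lem:schedule}.

\step{Step 5: Tracking the supersolution.} Fix $\delta\in(0,1)$ and take $\eps$ so small that $\eps T+2\sqrt\eps+2\eps\le\delta$. Lemma \ref{lem:schedule} gives a schedule with increments $|\Delta_i|\le2\eps$. Define a reserve by
\[
r_0:=\delta,\qquad r_i:=r_{i-1}+\Delta_i1_{\{r_{i-1}\ge2\eps\}} .
\]
Replace $\tau_i$ by $\sigma_i$ on $\{r_{i-1}<2\eps\}\in\F_{\sigma_i}$, and call the new schedule $\pi_\eps$. From now on, $\tau_i$ refers to $\pi_\eps$. Each $r_i$ is nonnegative, bounded and $\F_{\tau_i}$-measurable. Outside the event in \eqref{eq:schedule} no interval is removed, so
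\[
|\pi_\eps|\le\eps+\eps T(T+1).
\]

On the $\F_{\sigma_i}$-measurable event $\{\sigma_i<\tau_i,\ \kappa_i=k\}$ we have
\[
\phi_{\sigma_i,\tau_i}(\Phi_{\tau_i}(R^k_{\tau_i}))\le\Phi_{\sigma_i}(R^k_{\sigma_i})\qquad\text{and}\qquad s:=r_{i-1}-R^k_{\sigma_i}\ge0.
\]
By \eqref{eq:shift} and \cond{Loc}, we obtain
\begin{equation}\label{eq:active}
\phi_{\sigma_i,\tau_i}(\Phi_{\tau_i}(r_i))\le\Phi_{\sigma_i}(r_{i-1}).
\end{equation}
This also holds on $\{\sigma_i=\tau_i\}$, where $r_i=r_{i-1}$. For the gaps, \eqref{eq:idle} gives $E_{\tau_i}[\Phi_{\sigma_{i+1}}(r_i)]\le\Phi_{\tau_i}(r_i)$ and $Y_\tau\le\Phi_\tau(r_p)$. Backward induction now shows that
\[
\phi^{\pi_\eps}(Y_\tau)\le\Phi_\sigma(\delta).
\]
As $\eps\to0$, condition \cond{Gap} gives $\phi_{\sigma,\tau}(Y_\tau)\le\Phi_\sigma(\delta)$. Letting $\delta\to0$ proves \eqref{eq:goal}.

\step{Step 6: $\phi\le\cE^g$.} Let $X\in\cV_\tau$ and $(B,Y)\in\mathcal A_{\sigma,\tau}(X)$. Passing to $(\tau^B,X1_B,Y1_B)$, we may assume that $B=\Omega$. Since $Y$ is locally bounded, there are stopping times $\sigma\le\theta_n\le\tau$ with $P(\theta_n<\tau)\to0$ such that $Y1_{\{\sigma<\theta_n\}}$ is bounded on $[\sigma,\theta_n]$. From $E_{\theta_n}[X]\le Y_{\theta_n}$, \eqref{eq:goal} and \cond{Loc}, we get
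\begin{equation}\label{eq:local}
\phi_{\sigma,\theta_n}(E_{\theta_n}[X])\le Y_\sigma .
\end{equation}
By \cond{Gap}, the left side converges to $\phi_{\sigma,\tau}(X)$. Hence $\phi_{\sigma,\tau}(X)\le\cE^g_{\sigma,\tau}(X)$.
\end{proof}

\subsection{Growth Conditions and Solutions}

Condition \cond{Gap} can be replaced by continuity from below together with a bound which involves cash positions only. For $\gamma\ge0$, let $(\ell_t)_{t\in\R}$ be the flow of the equation $\dot x=-\gamma(1+|x|)$.
\begin{itemize}
\item[] \cond{Lin}\quad $\phi_{\sigma,\tau}(\ell_{\tau-\sigma}(\xi))\le\xi$ for all $\sigma\le\tau$ and $\xi\in L^\infty_\sigma$.
\end{itemize}
For $\gamma=0$, this says that $\phi_{\sigma,\tau}(\xi)=\xi$ for $\xi\in L^\infty_\sigma$.

\begin{theorem}\label{thm:lin}
Let $\phi$ be an evaluation on $L^\infty$ which is continuous from below and satisfies \cond{Lin}. If $\phi$ is convex or cash-subadditive, then the conclusions of Theorem \ref{thm:converse} hold, and $g(y,0)\le\gamma(1+|y|)$. In particular, $\phi$ satisfies \cond{Gap}.
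\end{theorem}

\begin{proof}
The previous proof used \cond{Gap} three times: for \eqref{eq:rc}, after \eqref{eq:local}, and at the end of Step 5. We replace each use. Note that continuity from below gives the Fatou property: $\phi_{\sigma,\tau}(X)\le\liminf_n\phi_{\sigma,\tau}(X_n)$ if the $X_n$ are uniformly bounded and converge a.s.\ to $X$.

\step{Right-continuity.} Let $\tau\ge\rho_n\downarrow\rho$. The backward supermartingale $\phi_{\rho_n,\tau}(X)$ is uniformly bounded by \cond{Mon} and \cond{Lin}. It converges a.s.\ to some $L\in L^\infty_\rho$, and $L\le\phi_{\rho,\tau}(X)$. For $\eps>0$, put
\[
B_n:=\{\phi_{\rho_n,\tau}(X)\le\ell_{\rho_n-\rho}(L+\eps)\},\qquad X_n:=X1_{B_n}+\ell_{\tau-\rho}(L+\eps)1_{B_n^c}.
\]
Then $X_n\to X$ a.s. By \cond{Loc} and \cond{Lin}, $\phi_{\rho_n,\tau}(X_n)\le\ell_{\rho_n-\rho}(L+\eps)$, and so $\phi_{\rho,\tau}(X_n)\le L+\eps$. The Fatou property gives $\phi_{\rho,\tau}(X)=L$, which proves \eqref{eq:rc}.

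\step{Localization.} Suppose that $\sigma\le\theta_n\le\tau$ and $P(\theta_n<\tau)\to0$. We claim that
\begin{equation}\label{eq:stop}
\phi_{\sigma,\theta_n}(E_{\theta_n}[X])\le\eta\ \text{ for all }n\quad\Longrightarrow\quad\phi_{\sigma,\tau}(X)\le\eta .
\end{equation}
The variables $X_n:=\ell_{\tau-\theta_n}(E_{\theta_n}[X])$ are uniformly bounded and equal $X$ on $\{\theta_n=\tau\}$. By \cond{Lin}, $\phi_{\sigma,\tau}(X_n)\le\eta$. The Fatou property along a subsequence proves \eqref{eq:stop}, which replaces \cond{Gap} in Step 6.

\step{Crossing the gaps.} In the convex case, choose $\bar U_t:=\ell_{t-T}(m+2)$ in Step 3. For $V=Y$, write \eqref{eq:ito} as $d\Lambda(Y)=dI+dS$. The singular part $S$ is nonincreasing, since $\Lambda$ is now continuously differentiable in time and increasing in $x$. With $\pi_\eps$ and $r_i$ as in Step 5, and $c:=\gamma(m+3)$, define
\[
N:=\int_\sigma^\cdot1_{G^{\pi_\eps}}(dI+c\,dt),\qquad\theta:=\inf\{t\ge\sigma:|N_t|\ge\delta\}\wedge\tau .
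\]
The It\^o process $I$ does not depend on $\eps$, and $|\pi_\eps|\to0$. Hence $P(\theta<\tau)\to0$ as $\eps\to0$.

Let $x_t:=\Phi_t(\delta-N_t)$. On $G^{\pi_\eps}\cap(\sigma,\theta]$ we have $d\Lambda(x)=-c\,dt+dS$, and this implies $dx\le-\gamma(1+|x|)\,dt$. In case (a) the reason is that $|x|\le m+2$. In case (b) we use
\[
dx\le-\gamma(1+\bar U)\,dt-c(\bar U-x)\,dt\quad\text{and}\quad|x|\le\bar U+(\bar U-x).
\]
Consequently $x_{\rho'}\le\ell_{\rho'-\rho}(x_\rho)$ for $\rho=\tau_i\wedge\theta$ and $\rho'=\sigma_{i+1}\wedge\theta$. By \cond{Lin},
\begin{equation}\label{eq:cross}
\phi_{\rho,\rho'}(x_{\rho'})\le x_\rho .
\end{equation}

As $N$ is constant on $[\sigma_i,\tau_i]$, we have $\tau_i\le\theta$ on $\{\sigma_i<\theta\}$. The stopped reserve
\[
\hat r_i:=\delta+\sum_{j\le i}(r_j-r_{j-1})1_{\{\sigma_j<\theta\}}
\]
is therefore nonnegative and $\F_{\tau_i\wedge\theta}$-measurable. To each of the two times $\rho=\tau_i\wedge\theta$ and $\rho=\sigma_{i+1}\wedge\theta$, attach the value $\Phi_\rho(\hat r_i+\delta-N_\rho)$. Along this chain, each value dominates the evaluation of the next one. On the gaps this follows from \eqref{eq:cross} and \eqref{eq:shift} with $s=\hat r_i$. On the other intervals it follows on $\{\sigma_i<\theta\}$ from \eqref{eq:active} and \eqref{eq:shift} with $s=\delta-N_{\sigma_i}$, and it is trivial on the complement.

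The last value is at least $Y_\theta\ge E_\theta[Y_\tau]$. By \cond{Tc}, $\phi_{\sigma,\theta}(E_\theta[Y_\tau])\le\Phi_\sigma(2\delta)$. We let $\eps\to0$, using \eqref{eq:stop}, and then $\delta\to0$. This proves \eqref{eq:goal}.

Finally, the bound on $g(y,0)$ follows from \eqref{eq:jets}, applied to $U_t=\ell_t(y)$ for rational $y$.
\end{proof}

\begin{remark}
If $\phi$ is cash-additive and $\phi_{\sigma,\tau}(0)=0$, then \cond{Lin} holds with $\gamma=0$. In Step 1 we may then add constants of either sign, so $g$ does not depend on $y$. Thus every such evaluation on $L^\infty$ which is continuous from below equals $\cE^g$ for a generator $g(z)\ge0$ with $g(0)=0$. For convex $\phi$, Theorem \ref{thm:dual} gives back a dual formula with an integral penalty, as first obtained in \cite{DPR}. The representation $\phi=\cE^g$ does not need convexity.
\end{remark}

\begin{corollary}
Let $\bar g(y,z):=\gamma(1+|y|+|z|^2)$. For maps $\phi_{\sigma,\tau}:L^\infty_\tau\to L^\infty_\sigma$, the following are equivalent.
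\begin{itemize}
\item[(i)] $\phi$ is a convex evaluation, it is continuous from below, and $\phi\le\cE^{\bar g}$.
\item[(ii)] There is a convex generator $0\le g\le\bar g$ such that, for all $\tau$ and $X\in L^\infty_\tau$, $\phi_{\cdot,\tau}(X)$ is the minimal bounded solution of $dY=Z\,dW-g(Y,Z)\,dt$, $Y_\tau=X$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $0\le g\le\bar g$ be convex, hence continuous, and let $h^n\uparrow g$ be regular. By Dini's theorem the convergence is locally uniform in $(y,z)$. The solutions $\cY^{h^n}_{\cdot,\tau}(X)$ increase, and their absolute values are bounded by $\ell_{-T}(\|X\|_\infty)$. We use Kobylanski's monotone stability theorem \cite[Proposition 2.4]{Kob}, see also \cite{BH}. It states that a uniformly bounded monotone sequence of solutions, whose generators converge locally uniformly under a common quadratic bound, converges to a solution of the limit equation. So $\cE^g_{\cdot,\tau}(X)$ is a bounded solution. It is the minimal one, because bounded solutions are admissible. With Proposition \ref{prop:nec}, this shows that (ii) implies (i).

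Under (i), every bounded supersolution for $\bar g$ is a $\phi$-supermartingale. In particular \cond{Lin} holds, and Theorem \ref{thm:lin} gives $\phi=\cE^g$ with $g$ convex. For rational $(y,z)$, let $U^{y,z}$ solve $dU=z\,dW-\bar g(U,z)\,dt$ with $U_0=y$. Up to its exit time from any bounded interval, it is a $\phi$-supermartingale. The flow of this equation consists of homeomorphisms of $\R$. By \eqref{eq:jets}, $\Sigma$ therefore contains the graph of $\bar g$ a.e. Hence $g\le\bar g$, and the first paragraph gives (ii).
\end{proof}

Combining Theorem \ref{thm:dual}, Proposition \ref{prop:nec} and Theorem \ref{thm:converse}, we obtain the characterization announced in the introduction.

\begin{theorem}
Let $\phi_{\sigma,\tau}:\cX_\tau\to\cX_\sigma$, $\sigma\le\tau$, be maps with $\phi_{0,T}(m)<\infty$ for all $m\in\R$. The following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is a convex evaluation satisfying \cond{Gap}.
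\item[(ii)] $\phi=\cE^g$ for a generator satisfying \cond{Conv} and \cond{Pos}.
\item[(iii)] For such a generator, all $\sigma\le\tau$ and all $X\in\cX_\tau$,
\[
\phi_{\sigma,\tau}(X)=\esssup_{(\beta,q)\in\mathcal D\times\mathcal Q}E_{Q^q}\Big[D^\beta_{\sigma,\tau}X-\int_\sigma^\tau D^\beta_{\sigma,u}\,g^*_u(\beta_u,q_u)\,du\ \Big|\ \F_\sigma\Big].
\]
\end{itemize}
If cash-subadditivity is added to (i), and \cond{Dec} to (ii) and (iii), the equivalence holds without the finiteness assumption.
\end{theorem}

\appendix
\section{Approximation of the Minimal Supersolution Operator}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Write $N:=E_\cdot[X]=N_0+\int\zeta\,dW$. The pair $(Y,Z)$ solves the equation if and only if $(Y-N,Z-\zeta)$ solves the BSDE with terminal value $0$ and generator $1_{[0,\tau]}h(N+y,\zeta+z)$. This generator is bounded and Lipschitz, so there is a unique square integrable solution \cite{PP}. Every solution with bounded value process is square integrable. Moreover, $Y_\sigma-N_\sigma=E_\sigma[\int_\sigma^\tau h(Y,Z)\,du]$. This gives existence, uniqueness and \eqref{eq:bound}.

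Let $(B,Y')\in\mathcal A_{\sigma,\tau}(X')$ for the generator $g$, and put $\Delta:=Y'-Y$. On $B$ we have $Y'\ge N$, hence $\Delta\ge-\|h\|_\infty T$. As in \cite{EPQ}, write
\[
h(Y',Z^{Y'})-h(Y,Z)=-\beta\Delta+q(Z^{Y'}-Z)
\]
with bounded predictable $\beta,q$, and let $\Gamma:=\Gamma^{\beta,q}_{\sigma,\cdot}$. By \eqref{eq:product}, $1_B\Gamma\Delta$ is a local supermartingale. It is bounded from below by the integrable variable $-\|h\|_\infty T\sup_t\Gamma_t$. So it is a supermartingale, and $\Delta_\sigma\ge E_\sigma[\Gamma_\tau\Delta_\tau]\ge0$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $(Y^n,Z^n)$ be the solution with data $(h^n,X_n)$. It is an admissible supersolution for $h^n$. By Lemma \ref{lem:regular}, the $Y^n$ increase to a process $Y$ with $Y_\sigma\le\cE^g_{\sigma,\tau}(X)$ for all $\sigma\le\tau$, and $Y_\tau=X$. It suffices to show that $(B,Y1_B)\in\mathcal A_{\sigma,\tau}(X)$ whenever $B\in\F_\sigma$ and $1_BY_\sigma\in L^1$. Indeed, the sets $B=\{Y_\sigma\le m\}$ then give $Y_\sigma=\cE^g_{\sigma,\tau}(X)$ for every $\sigma$, and both assertions follow.

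Replace $\tau$ by $\tau^B$ and multiply all processes by $1_B$. By Meyer's theorem, an increasing limit of nonnegative c\`adl\`ag supermartingales has c\`adl\`ag paths \cite[VI.18]{DM}. Applied to $Y^n-E_\cdot[X_1]$, it shows that $Y$ is a supermartingale on $[\sigma,\tau]$. Write $dY=Z\,dW-dA$ and $A^n:=\int_\sigma^\cdot h^n(Y^n,Z^n)\,du$. Then
\[
E[A^n_\tau]=E[Y^n_\sigma-Y^n_\tau]\le E[Y_\sigma-Y^1_\tau]=:C<\infty .
\]

\step{Convergence of the controls.} Let $\Delta^n:=Y-Y^n\ge0$ and $\psi(x):=\eps^2e^{-x/\eps}$ for $\eps>0$. On $[0,\infty)$ the function $\psi$ is convex, $0\le\psi\le\eps^2$ and $-\eps\le\psi'\le0$. In It\^o's formula for $\psi(\Delta^n)$, the jump corrections and the term $-\int\psi'(\Delta^n_-)\,dA$ are nonnegative. After localization we obtain
\[
\frac12E\Big[\int_\sigma^\tau e^{-\Delta^n/\eps}|Z-Z^n|^2du\Big]\le\eps^2+\eps C .
\]
Hence, for $\eta>0$ and with all sets taken inside $(\sigma,\tau]$,
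\[
\mu(|Z-Z^n|>\eta)\le\mu(\Delta^n>\eps)+2e\,\eta^{-2}(\eps^2+\eps C).
\]
Letting $n\to\infty$ and then $\eps\to0$ shows that $Z^n\to Z$ in measure. We pass to a subsequence which converges a.e.

\step{Supersolution property.} For every $k$ we have $\liminf_nh^n(Y^n,Z^n)\ge h^k(Y,Z)$ a.e. Therefore $\liminf_nh^n(Y^n,Z^n)\ge g(Y,Z)$. For $\sigma\le\rho\le\rho'\le\tau$, we apply monotone convergence and Fatou's lemma to $Y^n_\rho=E_\rho[Y^n_{\rho'}+A^n_{\rho'}-A^n_\rho]$ and find
\[
Y_\rho\ge E_\rho\Big[Y_{\rho'}+\int_\rho^{\rho'}g(Y,Z)\,du\Big].
\]
So $Y+\int_\sigma^\cdot g(Y,Z)\,du$ is a supermartingale. By uniqueness of the Doob--Meyer decomposition, $A-\int_\sigma^\cdot g(Y,Z)\,du$ is increasing. Thus $Y$ is an admissible supersolution.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDMS} Z. Bensaid, R. Dumitrescu, A. Matoussi and W. Sabbagh. Law-invariant BSDEs and dynamic risk measures: new characterizations. arXiv:2604.11382, 2026.
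\bibitem{Bion} J. Bion-Nadal. Time consistent dynamic risk processes. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{BH} P. Briand and Y. Hu. BSDE with quadratic growth and unbounded terminal value. \emph{Probab. Theory Related Fields} 136, 2006.
\bibitem{CHMP} F. Coquet, Y. Hu, J. M\'emin and S. Peng. Filtration-consistent nonlinear expectations and related $g$-expectations. \emph{Probab. Theory Related Fields} 123:1--27, 2002.
\bibitem{CS} C. Czichowsky and M. Schweizer. Closedness in the semimartingale topology for spaces of stochastic integrals with constrained integrands. \emph{S\'eminaire de Probabilit\'es XLIII}, 2011.
\bibitem{DHB} F. Delbaen, Y. Hu and X. Bao. Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} 150:145--192, 2011.
\bibitem{DPR} F. Delbaen, S. Peng and E. Rosazza Gianin. Representation of the penalty term of dynamic concave utilities. \emph{Finance Stoch.} 14, 2010.
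\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{DHK} S. Drapeau, G. Heyne and M. Kupper. Minimal supersolutions of convex BSDEs. \emph{Ann. Probab.} 41:3973--4001, 2013.
\bibitem{DKRT} S. Drapeau, M. Kupper, E. Rosazza Gianin and L. Tangpi. Dual representation of minimal supersolutions of convex BSDEs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52:868--887, 2016. arXiv:1308.1275.
\bibitem{EPQ} N. El Karoui, S. Peng and M.-C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7, 1997.
\bibitem{ER} N. El Karoui and C. Ravanelli. Cash subadditive risk measures and interest rate ambiguity. \emph{Math. Finance} 19, 2009.
\bibitem{FLRZa} M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino. Financial resilience evaluation: from conditional expectations to dynamic convex risk measures. arXiv:2606.30070, 2026.
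\bibitem{FLRZb} M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino. Characterization of BSDE-induced dynamic risk measures via acceptance sets. arXiv:2611.35922, 2026.
\bibitem{FLRZc} M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino. Time-consistency of cash-subadditive risk measures: the infimal cocycle property. arXiv:2611.34192, 2026.
\bibitem{HKM} G. Heyne, M. Kupper and C. Mainberger. Minimal supersolutions of BSDEs with lower semicontinuous generators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 2014.
\bibitem{HKMT} G. Heyne, M. Kupper, C. Mainberger and L. Tangpi. Minimal supersolutions of convex BSDEs under constraints. \emph{ESAIM Probab. Stat.} 20, 2016.
\bibitem{HU} F. Hiai and H. Umegaki. Integrals, conditional expectations, and martingales of multivalued functions. \emph{J. Multivariate Anal.} 7, 1977.
\bibitem{HMPY} Y. Hu, J. Ma, S. Peng and S. Yao. Representation theorems for quadratic $\F$-consistent nonlinear expectations. \emph{Stochastic Process. Appl.} 118:1518--1551, 2008.
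\bibitem{Kob} M. Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28, 2000.
\bibitem{LRZ} R. J. A. Laeven, E. Rosazza Gianin and M. Zullino. Dynamic return and star-shaped risk measures via BSDEs. arXiv:2307.03447, 2023.
\bibitem{PP} E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14, 1990.
\bibitem{Peng99} S. Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields} 113, 1999.
\bibitem{Peng05} S. Peng. Dynamically consistent nonlinear evaluations and expectations. arXiv:math/0501415, 2005.
\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem{ZLHF} Y. Zhang, X. Li, Y. Hu and S. Fan. Solvability of BSDEs with possibly unbounded stochastic coefficients on a general weighted $L^p$ space. arXiv:2603.13873, 2026.
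\bibitem{Zheng} S. Zheng. On $g$-expectations and filtration-consistent nonlinear expectations. arXiv:2302.07793, 2023.
\bibitem{ZL} S. Zheng and S. Li. On the representation for dynamically consistent nonlinear evaluations: uniformly continuous case. arXiv:1506.02577, 2015.
\end{thebibliography}

\end{document}
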